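\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem*{theorem*}{Theorem}

\newcommand\ex{\mathrm{ex}}
\newcommand\tr{\operatorname{tr}}
\newcommand\cN{{\mathcal N}}

\title{The Tur\'an graph has the most cycles of every length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F$ be a graph of chromatic number $r+1\ge 3$ with a color-critical edge, and let $n$ be large in terms of $F$ only. We prove that for every length $3\le k\le n$ (even if $r=2$), the Tur\'an graph $T_r(n)$ contains more $k$-cycles than any other $F$-free graph on $n$ vertices.

In particular, every cycle is $K_{r+1}$-Tur\'an-good for every $r\ge 3$. The theorem also covers Hamilton cycles, and summing over $k$ gives the theorem of Morrison, Roberts and Scott on the total number of cycles. The main new ingredient is a sharp bound on the number of closed walks of each length in a $K_{r+1}$-free graph.
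\end{abstract}

\section{Introduction}

By Tur\'an's theorem \cite{T}, the balanced complete $r$-partite graph $T_r(n)$ has more edges than any other $K_{r+1}$-free graph on $n$ vertices. It is natural to ask which other subgraphs it has the most of. We write $\cN(H,G)$ for the number of copies of $H$ in $G$, and $\ex(n,H,F)$ for the maximum of $\cN(H,G)$ over $n$-vertex $F$-free graphs $G$; see Alon and Shikhelman \cite{as}. When $\chi(H)\le r$ and $\chi(F)=r+1$, Gerbner and Palmer \cite{gp} call $H$ \textit{$F$-Tur\'an-good} if $\ex(n,H,F)=\cN(H,T_r(n))$ for all large $n$. This notion is mostly studied when $F$ has a \textit{color-critical edge}, that is, an edge $e$ with $\chi(F-e)<\chi(F)$.

Cliques of order at most $r$ are $K_{r+1}$-Tur\'an-good by a theorem of Zykov \cite{zykov}, and paths are $K_{r+1}$-Tur\'an-good by a theorem of Gerbner \cite{paths}. This paper deals with cycles. For $r=2$, Gy\H ori, Pach and Simonovits \cite{gps} proved that even cycles are $K_3$-Tur\'an-good, and Gerbner replaced the triangle by any odd cycle.

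\begin{thm}[Gerbner \cite{good}]\label{ger}
Every even cycle is $C_{2\ell+1}$-Tur\'an-good for every $\ell\ge 1$.
\end{thm}

Hei, Hou and Liu \cite{hhl} extended this to every 3-chromatic $F$ with a color-critical edge.

Much less is known for $r\ge 3$. The triangle is covered by Zykov's theorem, which Ma and Qiu \cite{mq} extended to forbidden graphs with a color-critical edge. The cycle $C_4$ is $K_{r+1}$-Tur\'an-good by \cite{gps}, and Lidick\'y and Murphy \cite{lm} proved the same for $C_5$ using flag algebras. Longer cycles are covered by general theorems when the forbidden clique is much larger than the cycle. Morrison, Nir, Norin, Rz\k{a}\.zewski and Wesolek \cite{mnnrw} showed that every graph $H$ is $K_{r+1}$-Tur\'an-good for $r\ge 300|V(H)|^9$. This condition has been weakened to $r\ge 168|E(H)|$ in \cite{wkz}, and to $r\ge C|V(H)|$ for an absolute constant $C$ in \cite{zkw}. We do not know of an earlier determination of $\ex(n,C_6,K_4)$, even asymptotically.

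One can also count the cycles of all lengths together.

\begin{thm}[Morrison, Roberts and Scott \cite{mrs}]\label{total}
Let $F$ have chromatic number $r+1\ge 3$ and a color-critical edge. If $n$ is large enough, then $T_r(n)$ is the unique $n$-vertex $F$-free graph with the largest total number of cycles.
\end{thm}

Almost all cycles of $T_r(n)$ are nearly spanning, so this does not settle the problem for a given length. We settle it for every length at once. Given $r\ge 2$, call an integer $k\ge 3$ \textit{admissible} if $r\ge 3$ or $k$ is even. Equivalently, $C_k$ is $r$-colorable.

\begin{thm}\label{main}
Let $F$ have chromatic number $r+1\ge 3$ and a color-critical edge. There is an $n_0=n_0(F)$ such that for every $n\ge n_0$ and every admissible $k\le n$,
\[\ex(n,C_k,F)=\cN(C_k,T_r(n)),\]
and $T_r(n)$ is the only extremal graph.
\end{thm}

The threshold $n_0$ does not depend on $k$. Thus we may take $k=n$ to count Hamilton cycles, or sum over $k$ to obtain Theorem \ref{total} for $r\ge3$, and its analogue for even cycles when $r=2$. For fixed $k$ we obtain Theorem \ref{ger} and the following.

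\begin{cor}
If $\chi(F)\ge 4$ and $F$ has a color-critical edge, then every cycle is $F$-Tur\'an-good. In particular, every cycle is $K_{r+1}$-Tur\'an-good for every $r\ge 3$.
\end{cor}

Gerbner \cite{good} asked whether a $K_{r+1}$-Tur\'an-good graph must be $F$-Tur\'an-good for every $(r+1)$-chromatic $F$ with a color-critical edge. For cycles, the answer is therefore yes.

For short cycles, the main difficulty is to find the leading term. Put
\[\theta=1-\frac1r,\qquad \tau_k=\theta^k+(r-1)\Big(-\frac1r\Big)^k .\]
Then $\tau_2=\theta$, and for $k\ge 3$ the number $\tau_k$ is the probability that a uniformly random $r$-coloring of $C_k$ is proper. By the number of closed walks of length $k$ in a graph we mean the trace of the $k$th power of its adjacency matrix.

\begin{thm}\label{walks}
Let $r\ge 2$ and let $k$ be admissible. An $n$-vertex $K_{r+1}$-free graph $G$ has at most $\tau_kn^k$ closed walks of length $k$. Moreover, for every $\varepsilon>0$ there is a $\delta=\delta(\varepsilon,k,r)>0$ such that if $G$ has at least $(\tau_k-\delta)n^k$ such walks, then $|E(G)|\ge(\theta-\varepsilon)n^2/2$.
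\end{thm}

The proof is short. Zykov symmetrization is normally used to count complete multipartite graphs, but an eigenvalue computation shows that it also works for even cycles. A cubic inequality for the eigenvalues then reduces odd lengths to smaller lengths. For $k=5$ this replaces the flag algebra computation of \cite{lm} by a few lines.

Theorem \ref{walks} is proved in Section 2. In Section 3 we show, uniformly in $k$, that an extremal graph is close to the Tur\'an graph. Section 4 completes the proof of Theorem \ref{main}, and Section 5 contains some remarks.

Throughout, we abbreviate $c_k(G)=\cN(C_k,G)$ and $(n)_k=n(n-1)\cdots(n-k+1)$. We use the following consequence of a theorem of Williamson \cite{will}: if a graph has $n\ge 4$ vertices and minimum degree at least $(n+2)/2$, then each of its edges lies in a cycle of each length $3,\dots,n$.

\section{Graphs without a large clique}

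We begin with complete multipartite graphs. For a probability vector $x=(x_1,\dots,x_r)$, color the vertices of $C_k$ independently according to $x$, and let $p_k(x)$ be the probability that the coloring is proper. Let $p_2(x)=1-\sum x_i^2$. The inequality in the first part of the next lemma is a special case of a result of Fadnavis \cite{fad}, and the first inequality in the second part appears in \cite{mrs}. We give a proof, since we need the cases of equality.

\begin{lemma}\label{multi}
Let $k$ be admissible.
\begin{enumerate}
\item[(i)] We have $p_k(x)\le\tau_k$, with equality only if $x$ is uniform.
\item[(ii)] If $n\ge\max\{k,10\}$ and $G$ is an $r$-partite graph on $n$ vertices, then $c_k(G)\le c_k(T_r(n))$, with equality only if $G=T_r(n)$. Furthermore,
\begin{equation}\label{lower}
c_k(T_r(n))\ge \frac{\tau_k(n)_k}{2k}\ge\frac{\theta^k(n)_k}{4k}.
\end{equation}
\end{enumerate}
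\end{lemma}

\begin{proof}
We prove (ii) first. Consider the embeddings of $C_k$ into a complete $r$-partite graph, where empty classes are allowed. Select two classes, of sizes $a$ and $b$. Fix the set $L$ of vertices of $C_k$ mapped into these two classes, and fix the images of all other vertices. We may assume that $L$ induces a bipartite graph. Suppose that it has $s$ components of even order, $t$ components of odd order, and $2q+t$ vertices. The two color classes of an even component have equal size, and those of an odd component differ in size by one. By Vandermonde's identity, the number of ways to embed $L$ is
\[2^s\sum_{j=0}^t\binom tj(a)_{q+j}(b)_{q+t-j}=2^s(a)_q(b)_q(a+b-2q)_t .\]
If $a\ge b+2$, then $(a-i)(b-i)<(a-1-i)(b+1-i)$ for every $i$. Hence moving a vertex from the first class to the second does not decrease the number of $k$-cycles. It increases this number if the new graph has a $k$-cycle with an edge between these two classes, as such a cycle has $q\ge1$.

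Repeating this step leads to $T_r(n)$. Every edge of $T_r(n)$ lies in a $k$-cycle; this is clear for $r=2$ and follows from Williamson's theorem for $r\ge3$. So the last step is a strict increase, and a proper subgraph of $T_r(n)$ also has fewer $k$-cycles than $T_r(n)$.

For (\ref{lower}), put each of the $n$ vertices into a uniformly random class. The expected number of $k$-cycles in the resulting complete $r$-partite graph is $\tau_k(n)_k/(2k)$, and $\tau_k\ge\theta^k/2$ for admissible $k$.

For (i), let $x$ maximize $p_k$ and suppose that two colors have probabilities $a\ne b$. The expression above is replaced by $2^s(ab)^q(a+b)^t$. Replacing $a$ and $b$ by their mean does not decrease this expression, and increases it when $q\ge1$. If $k$ is odd, then some third color has positive probability, because $p_k(x)>0$. Thus, for either parity, a term with $q\ge1$ occurs with a positive coefficient. This contradicts the choice of $x$.
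\end{proof}

Let $G$ have adjacency matrix $A$, and give its vertices nonnegative weights $x=(x_v)$. With $X$ the diagonal matrix of the weights, put $w_k(x)=\tr\big((AX)^k\big)$. This counts the closed walks of length $k$, each weighted by the product of the weights of its $k$ vertices. Let $e_v$ denote the unit vector of the vertex $v$.

\begin{lemma}\label{convex}
Let $u$ and $v$ be distinct non-adjacent vertices of positive weight. On the interval $[-x_u,x_v]$, the function $t\mapsto w_k(x+te_u-te_v)$ is affine for $k=2,3$, and convex for every even $k\ge4$.
\end{lemma}

\begin{proof}
An edge or a triangle contains at most one of $u$ and $v$, which proves the first assertion.

Let $k\ge4$ be even. Every interior point of the interval again gives positive weight to $u$ and $v$, so it suffices to show that the second derivative at $t=0$ is nonnegative. Let $M=X^{1/2}AX^{1/2}$. Let $P$ be the diagonal matrix with entry $1/x_u$ at $u$, entry $-1/x_v$ at $v$, and zeros elsewhere. Our function equals $\tr\big((M(I+tP))^k\big)$, and its second derivative at $0$ is
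\[k\sum_{j=1}^{k-1}\tr(PM^jPM^{k-j}).\]
As $u$ and $v$ are non-adjacent, we have $PMP=0$. Hence the terms $j=1$ and $j=k-1$ vanish.

Take an orthonormal basis of eigenvectors of the symmetric matrix $M$, with eigenvalues $\mu_a$, and let $P_{ab}=P_{ba}$ be the entries of $P$ in this basis. The remaining terms add up to
\[k\sum_{a,b}P_{ab}^2\,\mu_a^2\mu_b^2\sum_{j=0}^{k-4}\mu_a^j\mu_b^{k-4-j}.\]
The inner sum is the difference quotient of $y\mapsto y^{k-3}$ at $\mu_a$ and $\mu_b$, or its derivative if $\mu_a=\mu_b$. It is nonnegative because $k-3$ is odd.
\end{proof}

We now prove Theorem \ref{walks}. Let us recall its statement.

\begin{theorem*}
Let $r\ge 2$ and let $k$ be admissible. An $n$-vertex $K_{r+1}$-free graph $G$ has at most $\tau_kn^k$ closed walks of length $k$. Moreover, for every $\varepsilon>0$ there is a $\delta=\delta(\varepsilon,k,r)>0$ such that if $G$ has at least $(\tau_k-\delta)n^k$ such walks, then $|E(G)|\ge(\theta-\varepsilon)n^2/2$.
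\end{theorem*}

\begin{proof}
Write $w_k$ for the value of $w_k(x)$ when all weights are $1/n$. Thus $G$ has $w_kn^k$ closed walks of length $k$, and $w_2n^2/2$ edges.

Suppose first that $k$ is even or $k=3$; here we also allow $k=2$. Fix $c\ge0$ and consider the function $w_k(x)+c(\theta-w_2(x))$. If two non-adjacent vertices have positive weight, then by Lemma \ref{convex} we can move all the weight of one of them to the other without decreasing this function. We repeat this until the weights are supported on a clique, which has at most $r$ vertices. Therefore
\begin{equation}\label{symm}
w_k+c(\theta-w_2)\le\max_x\big(p_k(x)+c(\theta-p_2(x))\big),
\end{equation}
where $x$ ranges over probability vectors of length $r$. Taking $c=0$ gives $w_k\le\tau_k$, by Lemma \ref{multi} for $k\ge3$ and by $p_2\le\theta$ for $k=2$.

The uniform vector is the only maximizer of $p_k$. By compactness, there is a $c>0$ such that $p_k(x)\le\tau_k-c$ whenever $\theta-p_2(x)\ge\varepsilon/2$. For this $c$, the right side of (\ref{symm}) is at most $\tau_k+c\varepsilon/2$. So $w_k\ge\tau_k-c\varepsilon/2$ implies $\theta-w_2\le\varepsilon$, as required.

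Now let $k\ge5$ be odd, so that $r\ge3$. Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $A/n$; then $w_j=\sum_i\mu_i^j$. Letting $j$ tend to infinity through even values in $w_j\le\tau_j$, we get Wilf's bound \cite{wilf} that $\mu_i\le\theta$ for all $i$. Consequently $\sum_i\mu_i^{k-3}(\mu_i+1/r)^2(\theta-\mu_i)\ge0$. Expanding, we obtain
\[w_k\le\frac{r-3}{r}\,w_{k-1}+\frac{2r-3}{r^2}\,w_{k-2}+\frac{r-1}{r^3}\,w_{k-3}.\]
The numbers $\tau_j$ satisfy the same relation with equality, since $\theta$ and $-1/r$ are roots of $(y+1/r)^2(\theta-y)$. All three coefficients are nonnegative. Hence induction on $k$ gives
\[\tau_k-w_k\ge\frac{r-1}{r^3}(\tau_{k-3}-w_{k-3})\ge0 .\]
This proves the bound, and it reduces the second assertion to the even length $k-3$.
\end{proof}

\section{Graphs with many cycles}

From now on $F$ is a fixed graph with chromatic number $r+1\ge3$ and a color-critical edge. We use three classical facts about $F$-free graphs on $n$ vertices.
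\begin{itemize}
\item If $n$ is large, they have at most $|E(T_r(n))|\le\theta n^2/2$ edges (Simonovits \cite{sim}).
\item If they have $\theta n^2/2-o(n^2)$ edges, they can be made $r$-partite by deleting $o(n^2)$ edges (the Erd\H os--Simonovits stability theorem \cite{sim}).
\item They can be made $K_{r+1}$-free by deleting $o(n^2)$ edges (Erd\H os, Frankl and R\"odl \cite{efr}).
\end{itemize}

We also use a standard form of Azuma's inequality. Let $S$ be a uniformly random $k$-subset of a finite set, and let $Z(S)$ change by at most $a$ when one element of $S$ is exchanged. Then each of the events $Z\ge\mathbb EZ+t$ and $Z\le\mathbb EZ-t$ has probability at most $\exp(-t^2/(2ka^2))$.

Closed walks greatly outnumber cycles when $k$ is comparable to $n$. We therefore count long cycles as Hamilton cycles of their vertex sets, using the following well-known estimate.

\begin{lemma}\label{ham}
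There is an absolute constant $C$ such that if a graph has $k\ge3$ vertices and at most $\rho k^2/2$ edges, where $\rho\ge1/4$, then it has at most $k^C\rho^kk!$ Hamilton cycles.
\end{lemma}

\begin{proof}
We may assume that all degrees $d_1,\dots,d_k$ are positive. The number of Hamilton cycles is at most the permanent of the adjacency matrix, which is at most $\prod_i(d_i!)^{1/d_i}$ by Br\'egman's theorem \cite{breg}. Stirling's formula gives $(d_i!)^{1/d_i}\le d_i/e+O(\log k)$. By the inequality of arithmetic and geometric means, the product is at most $(\rho k/e+O(\log k))^k\le k^{O(1)}\rho^k(k/e)^k$. Finally, $(k/e)^k\le k!$.
\end{proof}

\begin{lemma}\label{dense}
For every $\varepsilon>0$ the following holds if $n$ is large in terms of $\varepsilon$ and $F$. If $k\le n$ is admissible and $G$ is an $n$-vertex $F$-free graph with $c_k(G)\ge c_k(T_r(n))$, then $|E(G)|\ge(\theta-\varepsilon)n^2/2$.
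\end{lemma}

\begin{proof}
We may assume $\varepsilon\le1/4$. Suppose that $G$ has fewer edges. For a random $k$-set $S$ of vertices, let $\rho(S)=2|E(G[S])|/k^2$. Its expectation is at most $\theta-\varepsilon$, and exchanging a vertex changes it by at most $2/k$. Thus $\rho(S)>\theta-\varepsilon/2$ has probability at most $e^{-\varepsilon^2k/32}$. If $k$ is large in terms of $F$, then $\rho(S)\le\theta$ for every $S$, as $G[S]$ is $F$-free. Lemma \ref{ham} then gives
\[c_k(G)\le k^C(n)_k\Big((\theta-\varepsilon/2)^k+e^{-\varepsilon^2k/32}\theta^k\Big).\]
This contradicts (\ref{lower}) when $k\ge k_1$, for some $k_1$ that depends only on $\varepsilon$ and $F$.

There remain the finitely many lengths $k<k_1$. Delete $o(n^2)$ edges to make $G$ free of $K_{r+1}$. This destroys $o(n^k)$ cycles of length $k$, so by (\ref{lower}) at least $(\tau_k-o(1))n^k$ closed walks of length $k$ remain. This contradicts Theorem \ref{walks}.
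\end{proof}

Given a partition of the vertex set, an edge is \textit{inner} if its ends are in the same class, and \textit{crossing} otherwise. For the rest of the paper we fix
\[\gamma=\frac1{100r},\qquad\eta=\frac{\gamma}{4000}.\]

\begin{lemma}\label{structure}
Let $n$ be large in terms of $F$, let $k\le n$ be admissible, and let $G$ be an $n$-vertex $F$-free graph with $c_k(G)\ge c_k(T_r(n))$. Then there are a partition $V_1,\dots,V_r$ of $V(G)$ and a set $B\subseteq V(G)$ such that
\begin{enumerate}
\item[(a)] $|B|\le\eta n$, and $\big||V_i|-n/r\big|\le\eta n$ for every $i$;
\item[(b)] every vertex is incident to at most $\eta n$ inner edges;
\item[(c)] every vertex of $B$ has at least $\gamma n$ non-neighbors outside its own class;
\item[(d)] every inner edge has an end in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is the usual stability argument; by Lemma \ref{dense}, all error terms are uniform in $k$. Choose a partition with as many crossing edges as possible. By Lemma \ref{dense} and the stability theorem, there are $o(n^2)$ inner edges and $\theta n^2/2-o(n^2)$ crossing edges. Hence each class has size $n/r+o(n)$, and only $o(n^2)$ pairs from distinct classes are non-adjacent. Let $B$ consist of all vertices with at least $\gamma n$ non-neighbors outside their class. Then (a) and (c) hold.

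Let $t=|V(F)|$. Whenever $U_i\subseteq V_i$ and $|U_i|\ge\eta n$ for all $i$, the graph $G$ contains a complete $r$-partite graph with $t$ vertices in each $U_i$. Indeed, a random choice of these vertices works with probability $1-o(1)$.

If a vertex $v$ violates (b), then by the choice of the partition it has more than $\eta n$ neighbors in every class. So its neighborhood contains such a complete $r$-partite graph, and together with $v$ we find a copy of $F$. If an inner edge $uv$, say in $V_1$, violates (d), take $U_1=V_1\setminus\{u,v\}$, and for $i\ge2$ let $U_i$ be the set of common neighbors of $u$ and $v$ in $V_i$. These sets have at least $(1/r-\eta-2\gamma)n$ elements. We obtain a complete $r$-partite graph with classes of size at least $t$, together with an edge inside one class. This graph contains $F$, because $F$ has a color-critical edge.
\end{proof}

\section{Graphs close to the Tur\'an graph}

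It remains to show that the inner edges at a vertex of $B$ create fewer cycles than its missing crossing edges would. For $r\ge3$ we compare individual edges by switching. Let $c_k(\Gamma;e)$ be the number of $k$-cycles of a graph $\Gamma$ through the edge $e$.

\begin{lemma}\label{switch}
Let $\Gamma$ have $m\ge220$ vertices and minimum degree at least $3m/5$. Suppose that $3\le k\le m/10$ or $k=m$. Then $c_k(\Gamma;vx)\le25\,c_k(\Gamma;vz)$ for any two edges $vx$ and $vz$.
\end{lemma}

\begin{proof}
Suppose first that $k\le m/10$. Write a cycle through $vx$ as $u_0u_1\dots u_{k-1}$, where $u_0=u_k=v$ and $u_1=x$. If $z=u_j$ for some $3\le j\le k-1$, first replace $u_j$ by a new common neighbor of $u_{j-1}$ and $u_{j+1}$. Then, in any case, replace $u_1$ by $z$, and replace $u_2$ by a new common neighbor of $z$ and the current $u_3$. Here ``new'' means outside the original cycle and different from $z$ and from any vertex chosen earlier. Each new vertex can be chosen in at least $m/5-k-2\ge m/11$ ways, and the result is a $k$-cycle through $vz$.

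If only one new vertex is chosen, the original cycle is determined by the result and the old $u_2$. If two are chosen, it is determined by the result, the old $u_2$ and $j$. Therefore
\[c_k(\Gamma;vx)\le\Big(\frac{m}{m/11}+\frac{mk}{(m/11)^2}\Big)c_k(\Gamma;vz)\le25\,c_k(\Gamma;vz).\]

For $k=m$ we use the rotation from the proof of Dirac's theorem. Take a Hamilton cycle that contains $vx$ but not $vz$. Traverse it starting with $v,x$, and let $y$ be the successor of $z$. Deleting $vx$ and $zy$ and adding $vz$, we obtain a Hamilton path $u_1\dots u_m$ with $u_1=x$ and $u_m=y$. There are at least $6m/5-(m-1)$ indices $i<m$ such that $xu_{i+1}$ and $yu_i$ are both edges. At least $m/5$ of them satisfy $u_iu_{i+1}\ne vz$. For each of these, deleting $u_iu_{i+1}$ and then adding $xu_{i+1}$ and $yu_i$ gives a Hamilton cycle through $vz$.

To recover the original cycle and $i$ from the result, it suffices to specify $u_{i+1}$, which is one of the two neighbors of $x$ on the new cycle, and the ordered pair $(y,u_i)$ of consecutive vertices. This gives at most $4m$ possibilities. Hence $c_k(\Gamma;vx)\le(1+20)\,c_k(\Gamma;vz)$.
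\end{proof}

\begin{lemma}\label{compare}
Let $K$ be a graph with $m\ge400/\gamma$ vertices and minimum degree at least $0.62m$, and let $G$ be a graph on the same vertex set. Let $B$ be a nonempty set of at most $\gamma m/4$ vertices that meets every edge of $E(G)\setminus E(K)$. Suppose that each vertex of $B$ is incident to at most $\gamma m/400$ edges of $E(G)\setminus E(K)$, and to at least $\gamma m/2$ edges of $E(K)\setminus E(G)$. Then $c_k(G)<c_k(K)$ for $3\le k\le m/10$, and $c_m(G)\le(1-1/m)c_m(K)$.
\end{lemma}

\begin{proof}
Let $B=\{v_1,\dots,v_b\}$. Partition $E(G)\setminus E(K)$ into sets $I_1,\dots,I_b$ such that the edges of $I_j$ contain $v_j$. Let $M_j$ consist of exactly $\lceil\gamma m/4\rceil$ edges of $E(K)\setminus E(G)$ that join $v_j$ to vertices outside $B$. For $0\le j\le b$, obtain $G_j$ from $K$ by adding $I_i$ and deleting $M_i$ for every $i>j$. Then $G\subseteq G_0$ and $G_b=K$. Each $G_j$ has minimum degree at least $0.62m-\lceil\gamma m/4\rceil\ge3m/5$.

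Let $k\le m/10$ or $k=m$. Fix $j\ge1$ and put $\Gamma=G_j+I_j$, so that $G_j=\Gamma-I_j$ and $G_{j-1}=\Gamma-M_j$. Let $N_j$ be the maximum of $c_k(\Gamma;e)$ over the edges $e$ at $v_j$. Deleting $I_j$ destroys at most $\gamma mN_j/400$ of the $k$-cycles of $\Gamma$. By Lemma \ref{switch}, each edge of $M_j$ lies in at least $N_j/25$ of these cycles, and a cycle contains at most two edges of $M_j$. So deleting $M_j$ destroys at least $\gamma mN_j/200$ of them. It follows that
\[c_k(G_j)-c_k(G_{j-1})\ge\gamma mN_j/400\ge N_j .\]
In particular, $c_k(G)\le c_k(K)-N_b$. For $j=b$ we have $\Gamma\supseteq K$. Thus $N_b\ge1$ by Williamson's theorem, and $N_b\ge c_m(K)/m$ if $k=m$.
\end{proof}

We can now prove Theorem \ref{main}, which we state again.

\begin{theorem*}
Let $F$ have chromatic number $r+1\ge 3$ and a color-critical edge. There is an $n_0=n_0(F)$ such that for every $n\ge n_0$ and every admissible $k\le n$, we have $\ex(n,C_k,F)=\cN(C_k,T_r(n))$, and $T_r(n)$ is the only extremal graph.
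\end{theorem*}

\begin{proof}
Write $T=T_r(n)$, and let $G$ be an $n$-vertex $F$-free graph with $c_k(G)\ge c_k(T)$. Take $V_1,\dots,V_r$ and $B$ from Lemma \ref{structure}. If $B$ is empty, then $G$ is $r$-partite, and $G=T$ by Lemma \ref{multi}. We assume that $B$ is nonempty and derive the contradiction $c_k(G)<c_k(T)$. Let $K$ be the complete $r$-partite graph with classes $V_1,\dots,V_r$; then $c_k(K)\le c_k(T)$.

\smallskip

\textit{Case 1: $r\ge3$ and $k\le n/10$.} The minimum degree of $K$ is at least $(2/3-\eta)n$. Lemma \ref{compare} applies with $m=n$ and gives $c_k(G)<c_k(K)$.

\smallskip

\textit{Case 2: $r\ge3$ and $k>n/10$.} For $v\in B$, let $W_v$ be the set of non-neighbors of $v$ outside its class. Call a $k$-set $S$ \textit{typical} if
\[\Big|\frac{|S\cap U|}{k}-\frac{|U|}{n}\Big|\le\frac\gamma2\]
for each of the sets $U=V_i$ and $U=W_v$. A random $k$-set fails to be typical with probability at most $2(n+r)e^{-\gamma^2k/8}$. As $k$ is large, every $k$-set spans at most $\theta k^2/2$ edges in $G$, and the same holds in $K$. By Lemma \ref{ham} and (\ref{lower}), in each of these two graphs the number of $k$-cycles whose vertex set is not typical is at most
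\[R:=2(n+r)e^{-\gamma^2k/8}k^C\theta^k(n)_k\le e^{-\Omega(n)}c_k(T).\]

Let $S$ be typical. Then $S$ meets every class, and $K[S]$ has minimum degree at least $0.62k$. Moreover, $|S\cap W_v|\ge\gamma k/2$ for $v\in B$, and $\eta n\le\gamma k/400$. If $S$ meets $B$, we can therefore apply Lemma \ref{compare} to $K[S]$, $G[S]$ and $B\cap S$, and we get $c_k(G[S])\le(1-1/n)c_k(K[S])$. If $S$ avoids $B$, then $G[S]\subseteq K[S]$.

Fix $v\in B$, and let $Z$ be the number of $k$-cycles of $K$ that contain $v$ and have a typical vertex set. Summing over $S$, we obtain
\begin{equation}\label{sum}
c_k(G)\le c_k(K)+R-Z/n .
\end{equation}
In particular $c_k(K)\ge c_k(T)-R$, so at least $c_k(T)-2R$ of the $k$-cycles of $K$ meet the class of $v$. The vertices of this class are interchangeable in $K$, hence $Z\ge(c_k(T)-2R)/n-R$. For large $n$ this exceeds $nR$, and (\ref{sum}) gives $c_k(G)<c_k(K)$.

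\smallskip

\textit{Case 3: $r=2$ and $k=2q$.} Here parity prevents switching. Instead we count sequences of disjoint edges, as Gy\H ori, Pach and Simonovits \cite{gps} did for triangle-free graphs, and we keep track of the inner edges separately.

Let $f(N,j)$ be the number of sequences of $j$ pairwise disjoint edges in $T_2(N)$. Thus
\[f(N,j)=\prod_{i=0}^{j-1}\big\lfloor(N-2i)^2/4\big\rfloor\]
if $2j\le N$, and $f(N,j)=0$ otherwise. Choosing the edges one at a time shows that no bipartite graph on $N$ vertices has more such sequences. By considering a vertex in a largest class of $T_2(N)$, we see that for $j\ge1$ and $N\ge 2$,
\begin{equation}\label{rec}
f(N,j)=f(N-1,j)+j\lfloor N/2\rfloor f(N-2,j-1).
\end{equation}
There are exactly $2f(n,q)$ embeddings of $C_{2q}$ into $T$: we choose the images of every second edge, and the class of the first vertex.

A \textit{block} of length 1 is either a crossing edge of $G$, without a direction, or an inner edge of $G$ with a direction. A block of length $\ell\ge2$ is a path $y_1\dots y_{2\ell}$ in $G$, with a direction, such that $y_{2i}y_{2i+1}$ is an inner edge for every $1\le i<\ell$. Let $J\subseteq\{1,\dots,q\}$ and $U\subseteq V(G)$. A \textit{filling} of $J$ from $U$ is a partition of $J$ into intervals of consecutive integers, together with an assignment of a block of length $|I|$ to each interval $I$, such that the blocks are pairwise vertex-disjoint and lie in $U$. Let $g(U,J)$ be the number of these fillings.

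Given an embedding $u_1\dots u_{2q}$ of the cycle into $G$, ignore the edge $u_{2q}u_1$ and cut the remaining path at each crossing edge of the form $u_{2i}u_{2i+1}$. Forget the direction of those pieces that consist of a single crossing edge. The result is a filling of $\{1,\dots,q\}$. It tells us which edges of the path are inner, so together with the class of $u_1$ it determines the class of every $u_i$, and hence the forgotten directions. Thus there are at most $2g(V(G),\{1,\dots,q\})$ embeddings. The next claim, applied with $U=V(G)$, finishes the proof.

Call $U$ \textit{large} if $|U|-4|U\cap B|\ge n-4|B|$. A large set has at least $(1-4\eta)n$ elements.

\begin{clm}
If $U$ is large, then $g(U,J)\le f(|U|,|J|)$. The inequality is strict if $U$ meets $B$ and $1\le|J|\le|U|/2$.
\end{clm}

\begin{proof}
Put $N=|U|$ and $j=|J|$; we may assume $j\ge1$. We use induction on $|U\cap B|$. If $U$ avoids $B$, then $G[U]$ is bipartite and all its blocks are crossing edges, so $g(U,J)\le f(N,j)$.

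Otherwise fix $v\in U\cap B$. The set $U\setminus\{v\}$ is large, so at most $f(N-1,j)$ fillings avoid $v$.

A block of length $\ell$ through $v$ contains at least $\max\{1,\ell-1\}\ge\ell/2$ vertices of $B$. So removing it from $U$ leaves a large set, and in particular $N-2\ell\ge(1-4\eta)n$. Its interval can be chosen in at most $j$ ways. By induction, the number of ways to complete the filling is at most
\[f(N-2\ell,j-\ell)\le(5/n^2)^{\ell-1}f(N-2,j-1).\]
By Lemma \ref{structure}, at most $(1/2+\eta-\gamma)n+2\eta n$ blocks of length 1 contain $v$. For $\ell\ge2$, at most $2\ell(\eta n)^{\ell-1}n^\ell$ blocks of length $\ell$ contain $v$, as we can choose the position of $v$ and then extend the path one vertex at a time in both directions. Now
\[\Big(\frac12-\gamma+3\eta\Big)n+\sum_{\ell\ge2}2\ell(5\eta)^{\ell-1}n\le\Big(\frac12-\gamma+24\eta\Big)n\le\lfloor N/2\rfloor-1 .\]
Therefore $g(U,J)\le f(N-1,j)+j(\lfloor N/2\rfloor-1)f(N-2,j-1)$. Both assertions follow from (\ref{rec}), since $f(N-2,j-1)>0$ when $2j\le N$.
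\end{proof}

In all three cases $c_k(G)<c_k(T)$, a contradiction.
\end{proof}

\section{Concluding remarks}

$\bullet$ For $r\ge3$, the color-critical edge in Theorem \ref{main} is necessary for every $k$. If $F$ has no such edge, then adding an edge to $T_r(n)$ keeps it $F$-free, and for large $n$ the new edge lies in cycles of all lengths. The asymptotic result still holds for every $F$ with $\chi(F)=r+1$: Theorem \ref{walks} and the theorem of Erd\H os, Frankl and R\"odl give $\ex(n,C_k,F)=(\tau_k/(2k)+o(1))n^k$ for each fixed admissible $k$.

$\bullet$ The only case left out of Theorem \ref{main} is $r=2$ with $k$ odd, where the Tur\'an graph has no $k$-cycle. This is also where the coefficient $(r-3)/r$ in the proof of Theorem \ref{walks} is negative. That case has other extremal graphs. It contains the pentagon problem of Erd\H os, solved in \cite{grz,hat}; see \cite{bj} for longer cycles. For the same reason, summing our theorem over $k$ recovers Theorem \ref{total} in full only for $r\ge3$.

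$\bullet$ Does Theorem \ref{main} hold, with $n_0$ depending only on $F$, for every subgraph of $T_r(n)$ of maximum degree two in place of $C_k$? The balancing argument of Lemma \ref{multi} applies to all these graphs. Our switchings do not, as they can change the lengths of the components.

\end{document}
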